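# A direct proof that closed skew-monoidal structures on Mod-R are bialgebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Szlachányi proved that the closed right skew-monoidal structures on the category of right $R$-modules, with unit $R$, are precisely the right bialgebroids over $R$. We give a short, self-contained proof for an arbitrary ring $R$, in the form of an equivalence of categories. The associator is written as a family of bimodule maps $V_g:H\to H\otimes_RH$, indexed by the elements $g$ of $H=R*R$. Applying the counit to the middle factor of the pentagon equation makes $H$ a ring. Applying it to the first factor shows that the comultiplication is multiplicative.

## 1. Introduction

### Known proofs

The theorem is due to Szlachányi [10, Theorem 9.1]. After applying the Eilenberg–Watts theorem, his proof has four stages.

1. It constructs an additional $R$-action on $M*N$ and establishes its compatibility with the structure maps.
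2. It uses this action to form a quotient skew-monoidal structure on $R$-bimodules.
3. It proves a representability theorem, which shows that the canonical monad of the quotient is opmonoidal.
4. It invokes the earlier characterization of bialgebroids as opmonoidal monads with a right adjoint [9].

Lack and Street [7, Theorems 5.2 and 6.4] gave a more conceptual proof, valid in suitable monoidal bicategories. They also construct the additional action. They then use opmonadicity, biduality and skew warpings to reach an opmonoidal monad, from which [9] recovers the bialgebroid.

Abud Alcalá [1, 2] extended this method to opmonoidal arrows and oplax actions, and deduced a description of coalgebroids with three module structures instead of four. To my knowledge, the existing proofs for a general ring $R$ all pass through opmonoidal monads.

### What is new

The contribution of this paper is a proof that omits all four stages. It goes directly between the five skew-monoidal axioms and the classical bialgebroid axioms. The only prerequisites are elementary facts about tensor products and adjoint functors. We verify both directions, show that they are mutually inverse, and treat all morphisms, invertible or not. No flatness, finiteness or commutativity is assumed. We do not reprove the more general categorical results of [7, 10].

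Three ingredients are borrowed:

- The construction of a skew-monoidal structure from a bialgebroid is Szlachányi's [10, §3], as is the observation that its associator is the Galois map.
- Lemma 1 is the Eilenberg–Watts argument [5, 12] in two variables. We include its proof.
- Recovering a bialgebra from a solution of the pentagon equation is an idea from the theory of multiplicative unitaries and fusion operators [3, 8]. Our formulas for the product and coproduct are modelled on those for bimonoids in a braided category in [7, Proposition 2.3].

The braided calculation does not apply as it stands over a noncommutative ring. The Galois map then runs between two different tensor squares, and there is no braiding. Our device is to fix one argument of the Galois map. The resulting operators are bimodule maps between ordinary tensor powers of one bimodule, so they can be composed and tensored freely. The core of the theorem becomes the two identities (7) and (8) below.

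## 2. Definitions and statement

Rings and ring homomorphisms are unital. Fix a ring $R$, write $\otimes=\otimes_R$, and make the usual identifications $R\otimes X=X$ and $X\otimes R=X$. For an element $m$ of a right module $M$, let $\hat m:R\to M$ be the map $r\mapsto mr$.

### Skew-monoidal structures

A *right skew-monoidal structure* on $\mathrm{Mod}\text{-}R$ with unit $R$ is a bifunctor $*$ together with natural transformations

$$\gamma_{L,M,N}:L*(M*N)\to(L*M)*N,\qquad \eta_N:N\to R*N,\qquad \varepsilon_M:M*R\to M$$

satisfying

- **(S1)** $\gamma_{K*L,M,N}\,\gamma_{K,L,M*N}=(\gamma_{K,L,M}*N)\,\gamma_{K,L*M,N}\,(K*\gamma_{L,M,N})$,
- **(S2)** $\gamma_{R,M,N}\,\eta_{M*N}=\eta_M*N$,
- **(S3)** $\varepsilon_{M*N}\,\gamma_{M,N,R}=M*\varepsilon_N$,
- **(S4)** $(\varepsilon_M*N)\,\gamma_{M,R,N}\,(M*\eta_N)=\mathrm{id}$,
- **(S5)** $\varepsilon_R\,\eta_R=\mathrm{id}$.

The bifunctor, or the structure, is *closed* if all the functors $M*-$ and $-*N$ have right adjoints.

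A *morphism* of structures is a natural transformation $w:M*N\to M*'N$ such that

$$\gamma'\,w\,(L*w)=w\,(w*N)\,\gamma,\qquad w\,\eta=\eta',\qquad \varepsilon'\,w=\varepsilon. \tag{1}$$

The isomorphisms are the *twists* of [10]. Let $\mathrm{Skew}(R)$ be the category of closed structures.

### Bialgebroids

A *right bialgebroid* over $R$ [4, 6, 11] consists of the following data:

- a ring $H$, whose unit we denote by $u$;
- ring homomorphisms $s:R\to H$ and $t:R^{\mathrm{op}}\to H$ with commuting images, which make $H$ a bimodule by $r\cdot h\cdot r'=h\,t(r)s(r')$;
- bimodule maps $\Delta:H\to H\otimes H$ and $e:H\to R$.

Write $\Delta(h)=\sum h_1\otimes h_2$ and $\lambda_g(h)=gh$. Each $\lambda_g$ is a bimodule map. The axioms are

- **(B1)** $(\mathrm{id}\otimes\Delta)\Delta=(\Delta\otimes\mathrm{id})\Delta$ and $(e\otimes\mathrm{id})\Delta=\mathrm{id}=(\mathrm{id}\otimes e)\Delta$,
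- **(B2)** $(\lambda_{s(r)}\otimes\mathrm{id})\Delta=(\mathrm{id}\otimes\lambda_{t(r)})\Delta$,
- **(B3)** $\Delta(u)=u\otimes u$ and $\Delta\lambda_g=\sum(\lambda_{g_1}\otimes\lambda_{g_2})\Delta$,
- **(B4)** $e(u)=1$ and $e\lambda_g=e\lambda_{s(e(g))}$.

Axiom (B2) says that $\Delta$ takes values in the Takeuchi product. It makes the sum in (B3) well defined, and (B3) then says that $\Delta$ is unital and multiplicative. The identity $e\lambda_g=e\lambda_{t(e(g))}$ is sometimes listed as well. It is automatic, since applying $e\otimes e$ to (B2) gives $e\lambda_{s(r)}=e\lambda_{t(r)}$.

A *morphism* of bialgebroids is a ring homomorphism commuting with $s,t,\Delta,e$. Let $\mathrm{Bgd}(R)$ be the resulting category.

### The theorem

A *trimodule* is an $R$-bimodule $H$ with a ring homomorphism $r\mapsto\sigma_r$ from $R$ to the ring of bimodule endomorphisms of $H$. Every bialgebroid has an underlying trimodule, with $\sigma_r=\lambda_{s(r)}$.

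For a trimodule $H$ and right modules $M,N$, let $M*_HN$ be the abelian group generated by symbols $[m,n,h]$, additive in each entry, subject to

$$[mr,n,h]=[m,n,r\cdot h],\qquad [m,nr,h]=[m,n,\sigma_rh].$$

It is a right module by $[m,n,h]r=[m,n,h\cdot r]$, and it is functorial in $M$ and $N$.

**Theorem.** *For every ring $R$ there is an equivalence of categories $\mathrm{Bgd}(R)\to\mathrm{Skew}(R)$. It sends $H$ to $*_H$ with*

$$\begin{gathered}\eta(n)=[1,n,u],\qquad \varepsilon[m,r,h]=m\,e(s(r)h),\\ \gamma[l,[m,n,g],h]=\sum\,[[l,m,h_1],n,gh_2],\end{gathered} \tag{2}$$

*and it sends a morphism $\varphi$ to the transformation $[m,n,h]\mapsto[m,n,\varphi(h)]$.*

## 3. The skew-monoidal axioms in coordinates

**Lemma 1.** *Each bifunctor $*_H$ is closed. Every closed bifunctor $*$ is isomorphic to $*_H$ for a trimodule structure on $H=R*R$.*

*Proof.* Write $\otimes_\sigma$ for the tensor product over $R$ formed with the left action $\sigma$. Then

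$$M*_HN\cong M\otimes(N\otimes_\sigma H)\cong N\otimes_\sigma(M\otimes H).$$

Thus each partial functor is given by tensoring with a bimodule, and so has a right adjoint.

Conversely, let $*$ be closed. Its partial functors preserve colimits. In particular they preserve finite direct sums, so they are additive. Hence the right module $H=R*R$ is a trimodule, with $r\cdot h=(\hat r*R)(h)$ and $\sigma_r=R*\hat r$.

Since $\widehat{mr}=\hat m\hat r$, there is a well-defined natural map

$$M*_HN\to M*N,\qquad [m,n,h]\mapsto(\hat m*\hat n)(h).$$

It is bijective for $M=N=R$. Both sides preserve direct sums and cokernels in each variable, and every module is the cokernel of a map of free modules. So the map is bijective for all $M$ when $N=R$, and then for all $M$ and $N$. ∎

Now fix a trimodule $H$ and write $*$ for $*_H$. Identify $M*R$ with $M\otimes H$ by $[m,r,h]=m\otimes\sigma_rh$. Then

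$$R*R=H,\qquad (R*R)*R=H\otimes H,\qquad ((R*R)*R)*R=H\otimes H\otimes H.$$

We have $[m,n,h]=(\hat m*\hat n)(h)$ and $[l,[m,n,g],h]=(\hat l*(\hat m*\hat n))[1,g,h]$, and similarly for longer products. Consequently:

> **(D)** A natural transformation out of an iterated $*$-product is determined by the component at which all the variables equal $R$.

Define a *datum* on $H$ to be a triple $(u,e,V)$ consisting of an element $u\in H$, a bimodule map $e:H\to R$, and bimodule maps $V_g:H\to H\otimes H$ depending additively on $g\in H$, such that

- **(N1)** $\sigma_ru=u\cdot r$,
- **(N2)** $V_{r\cdot g}=(\sigma_r\otimes\mathrm{id})V_g$,
- **(N3)** $V_{\sigma_rg}=(\mathrm{id}\otimes\sigma_r)V_g$,
- **(N4)** $V_{g\cdot r}=V_g\sigma_r$.

**Lemma 2.** *Triples of natural transformations $(\eta,\varepsilon,\gamma)$ correspond bijectively to data $(u,e,V)$ by*

$$\begin{gathered}\eta(n)=[1,n,u],\qquad \varepsilon(m\otimes h)=m\,e(h),\\ \gamma[l,[m,n,g],h]=\sum\,[[l,m,x],n,y],\quad\text{where } V_g(h)=\sum x\otimes y.\end{gathered}\tag{3}$$

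*Under this correspondence, (S1)–(S5) are respectively equivalent to the following identities, for all $f,g\in H$:*

- **(F1)** $(\mathrm{id}\otimes V_f)V_g=\sum(V_a\otimes\mathrm{id})V_b$, *where* $V_f(g)=\sum a\otimes b$,
- **(F2)** $V_g(u)=u\otimes g$,
- **(F3)** $(\mathrm{id}\otimes e)V_g=\sigma_{e(g)}$,
- **(F4)** $(e\otimes\mathrm{id})V_u=\mathrm{id}$,
- **(F5)** $e(u)=1$.

By (N2) and (N4), the operator $(V_a\otimes\mathrm{id})V_b$ is $R$-balanced in $(a,b)$, so the sum in (F1) is well defined.

*Proof.* Given $(\eta,\varepsilon,\gamma)$, put

$$u=\eta_R(1),\qquad e=\varepsilon_R,\qquad V_g(h)=\gamma_{R,R,R}[1,g,h]. \tag{4}$$

The maps $e$ and $V_g$ are right linear, and $V_g$ is additive in $g$. The relation $[1,g\cdot r,h]=[1,g,\sigma_rh]$ gives (N4).

Now use naturality with respect to $\hat r:R\to R$. For $\eta$ it gives (N1), and for $\varepsilon$ it gives left linearity of $e$. Acting in the first, second or third variable of $\gamma$, the map $\hat r$ sends $[1,g,h]$ respectively to

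$$[1,g,r\cdot h],\qquad [1,r\cdot g,h],\qquad [1,\sigma_rg,h],$$

and sends $x\otimes y$ respectively to

$$r\cdot x\otimes y,\qquad \sigma_rx\otimes y,\qquad x\otimes\sigma_ry.$$

This gives left linearity of $V_g$, (N2) and (N3). Naturality with respect to $\hat l,\hat m,\hat n$ gives (3).

Conversely, let a datum be given. The group $L*(M*N)$ is presented by the multiadditive symbols $[l,[m,n,g],h]$ and the relations

$$\begin{aligned}
{}[lr,[m,n,g],h]&=[l,[m,n,g],r\cdot h],\\
{}[l,[mr,n,g],h]&=[l,[m,n,r\cdot g],h],\\
{}[l,[m,nr,g],h]&=[l,[m,n,\sigma_rg],h],\\
{}[l,[m,n,g\cdot r],h]&=[l,[m,n,g],\sigma_rh].
\end{aligned}$$

The value assigned to $[l,[m,n,g],h]$ in (3) is the image of $V_g(h)$ under $(\hat l*\hat m)*\hat n$. This assignment respects the four relations by left linearity of $V_g$, (N2), (N3) and (N4), respectively. So $\gamma$ is well defined, and it is right linear because each $V_g$ is. The map $\eta$ is right linear by (N1), and $\varepsilon_M=\mathrm{id}_M\otimes e$ is a module map. All three are visibly natural, and (4) recovers the datum.

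By (D), each axiom can be tested on generators, with all variables equal to $R$. For (S1) the generators are $[1,[1,f,g],h]$. The left side of (S1) acts as

$$[1,[1,f,g],h]\ \mapsto\ \sum[x,f,y]\ \mapsto\ \sum x\otimes V_f(y),$$

where $V_g(h)=\sum x\otimes y$. The right side acts as

$$[1,[1,f,g],h]\ \mapsto\ \sum[1,[a,1,b],h]\ \mapsto\ \sum[[1,a,p],1,q]\ \mapsto\ \sum V_a(p)\otimes q,$$

where $V_f(g)=\sum a\otimes b$ and $V_b(h)=\sum p\otimes q$. These are the two sides of (F1) evaluated at $h$. The other axioms evaluate as follows.

| Axiom | Generator | Left side | Right side |
|---|---|---|---|
| (S2) | $g$ | $V_g(u)$ | $[u,1,g]=u\otimes g$ |
| (S3) | $[1,g,h]$ | $(\mathrm{id}\otimes e)V_g(h)$ | $[1,e(g),h]=\sigma_{e(g)}h$ |
| (S4) | $h$ | $(e\otimes\mathrm{id})V_u(h)$ | $h$ |
| (S5) | $1$ | $e(u)$ | $1$ |

These are (F2)–(F5). ∎

## 4. The five identities are the bialgebroid axioms

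**Lemma 3.** *Data on $H$ satisfying (F1)–(F5) correspond bijectively to right bialgebroid structures with underlying trimodule $H$. The unit is $u$, the counit is $e$, and the remaining structure is given by*

$$gh=(e\otimes\mathrm{id})V_g(h),\qquad \Delta=V_u,\qquad s(r)=u\cdot r,\qquad t(r)=r\cdot u. \tag{5}$$

*The inverse correspondence is*

$$V_g=(\mathrm{id}\otimes\lambda_g)\Delta,\qquad\text{that is,}\qquad V_g(h)=\sum h_1\otimes gh_2. \tag{6}$$

*Proof.* **From a datum to a bialgebroid.** Make the definitions (5). The product is biadditive, and each $\lambda_g=(e\otimes\mathrm{id})V_g$ is a bimodule map. Write $V_f(g)=\sum a\otimes b$, so that $fg=\sum e(a)\cdot b$.

Apply $\mathrm{id}\otimes e\otimes\mathrm{id}$ to (F1). Using (F3) and then (N2), we get

$$(\mathrm{id}\otimes\lambda_f)V_g=\sum(\sigma_{e(a)}\otimes\mathrm{id})V_b=\sum V_{e(a)\cdot b}=V_{fg}. \tag{7}$$

Apply $e\otimes\mathrm{id}\otimes\mathrm{id}$ to (F1). Since $V_f$ is left linear, we get

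$$V_f\lambda_g=\sum(\lambda_a\otimes\mathrm{id})V_b. \tag{8}$$

The axioms can now be read off.

*Ring.* Applying $e\otimes\mathrm{id}$ to (7) and using left linearity of $\lambda_f$ gives $\lambda_f\lambda_g=\lambda_{fg}$, which is associativity. We have $uh=h$ by (F4), and $gu=e(u)\cdot g=g$ by (F2) and (F5).

*Formula (6).* Put $g=u$ in (7).

*Source and target.* Since $\lambda_g$ is a bimodule map with $\lambda_g(u)=g$, we have $g\,s(r)=g\cdot r$ and $g\,t(r)=r\cdot g$. Hence

$$s(r)s(r')=s(rr'),\qquad t(r')t(r)=t(rr'),\qquad t(r)s(r')=r\cdot u\cdot r'=s(r')t(r).$$

Also $s(1)=t(1)=u$, and (N4) gives $\lambda_{s(r)}=\lambda_u\sigma_r=\sigma_r$. So $s$ and $t$ are homomorphisms of the required kind, and they induce the given trimodule structure.

*(B1).* By (F2), $\Delta(u)=u\otimes u$. Therefore (F1) with $f=g=u$ is coassociativity. One counit law is (F4). The other is (F3) with $g=u$, using (F5).

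*(B2).* By (N2) and (6),

$$(\lambda_{s(r)}\otimes\mathrm{id})\Delta=(\sigma_r\otimes\mathrm{id})V_u=V_{t(r)}=(\mathrm{id}\otimes\lambda_{t(r)})\Delta.$$

*(B3).* We have seen that $\Delta(u)=u\otimes u$. Putting $f=u$ in (8) and using (6) gives

$$\Delta\lambda_g=\sum(\lambda_{g_1}\otimes\mathrm{id})V_{g_2}=\sum(\lambda_{g_1}\otimes\lambda_{g_2})\Delta.$$

*(B4).* The first identity is (F5). For the second, (F3) gives

$$e\lambda_g=(e\otimes e)V_g=e\sigma_{e(g)}=e\lambda_{s(e(g))}.$$

**From a bialgebroid to a datum.** Define $V$ by (6). Each $V_g$ is a bimodule map, and $V_g$ is additive in $g$. Since $\Delta(s(r))=\Delta(u)\cdot r=u\otimes s(r)$, axiom (B3) gives

$$\Delta\sigma_r=(\mathrm{id}\otimes\sigma_r)\Delta. \tag{9}$$

Both sides of (N1) equal $s(r)$. Associativity gives

$$\lambda_{r\cdot g}=\lambda_g\lambda_{t(r)},\qquad \lambda_{\sigma_rg}=\sigma_r\lambda_g,\qquad \lambda_{g\cdot r}=\lambda_g\sigma_r.$$

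The first of these, with (B2), gives (N2). The second gives (N3). The third, with (9), gives (N4).

The identities (F2), (F4) and (F5) are immediate from $\Delta(u)=u\otimes u$, the counit law, and $e(u)=1$. For (F3), use (B4), (9) and the counit law:

$$(\mathrm{id}\otimes e)V_g=(\mathrm{id}\otimes e\sigma_{e(g)})\Delta=(\mathrm{id}\otimes e)\Delta\,\sigma_{e(g)}=\sigma_{e(g)}.$$

For (F1), note that $V_f(g)=\sum g_1\otimes fg_2$. Using (B3) in the first line, the two sides are

$$\begin{aligned}
(\mathrm{id}\otimes V_f)V_g&=(\mathrm{id}\otimes\mathrm{id}\otimes\lambda_f)(\mathrm{id}\otimes\Delta\lambda_g)\Delta=\sum(\mathrm{id}\otimes\lambda_{g_1}\otimes\lambda_{fg_2})(\mathrm{id}\otimes\Delta)\Delta,\\
\sum(V_{g_1}\otimes\mathrm{id})V_{fg_2}&=\sum(\mathrm{id}\otimes\lambda_{g_1}\otimes\lambda_{fg_2})(\Delta\otimes\mathrm{id})\Delta.
\end{aligned}$$

They agree by coassociativity.

**The constructions are mutually inverse.** Neither changes $u$ or $e$. Starting from a datum, we proved (6), so $V$ is recovered. Starting from a bialgebroid, we have

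$$V_u=\Delta,\qquad (e\otimes\mathrm{id})V_g=\lambda_g(e\otimes\mathrm{id})\Delta=\lambda_g,\qquad u\cdot r=s(r),\qquad r\cdot u=t(r),$$

so (5) recovers the bialgebroid. ∎

## 5. Proof of the theorem

*Objects.* Substituting (6) into (3) gives (2). So by Lemmas 1–3, the formulas (2) define a closed right skew-monoidal structure for every bialgebroid $H$.

Conversely, let a closed structure be given. Transport it along the isomorphism of Lemma 1 to an isomorphic structure whose product is $*_H$, with $H=R*R$. By Lemmas 2 and 3, the transported structure is given by (2) for a unique bialgebroid structure on the trimodule $H$.

*Morphisms.* Let $H$ and $H'$ be bialgebroids, and let $w:*_H\to *_{H'}$ be a natural transformation. Naturality with respect to the maps $\hat r$ shows that $\varphi=w_{R,R}:H\to H'$ is a trimodule map. Naturality with respect to $\hat m,\hat n$ gives $w[m,n,h]=[m,n,\varphi(h)]$. Conversely, this formula defines a natural transformation for every trimodule map $\varphi$.

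By (D), the conditions (1) are equivalent to

$$V'_{\varphi(g)}\,\varphi=(\varphi\otimes\varphi)V_g\quad(g\in H),\qquad \varphi(u)=u',\qquad e'\varphi=e. \tag{10}$$

A morphism of bialgebroids is a trimodule map, and it satisfies (10) by (6).

Conversely, suppose a trimodule map $\varphi$ satisfies (10). Putting $g=u$ shows that it commutes with the comultiplications. Applying $e'\otimes\mathrm{id}$ to the first equation gives $\varphi(g)\varphi(h)=\varphi(gh)$. It commutes with $s$ and $t$ because it is a bimodule map preserving the unit. So $\varphi$ is a morphism of bialgebroids.

The assignment $\varphi\mapsto w$ clearly respects identities and composition. Thus $H\mapsto *_H$ is a fully faithful and essentially surjective functor. ∎

## 6. Remarks

**The additional action.** The proofs in [7, 10] construct a fourth $R$-action on $R*R$ at the outset and then carry the whole structure over to bimodules. Here that action is just $\lambda_{t(r)}$. It appears only after $H$ is known to be a ring, and its action laws are instances of associativity.

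**The Hopf case.** Both $L*(M*N)$ and $(L*M)*N$ preserve colimits in each variable. By the argument of Lemma 1, $\gamma$ is invertible if and only if $\gamma_{R,R,R}$ is. By (2), this component is the Galois map

$$H\otimes_\sigma H\to H\otimes H,\qquad g\otimes h\mapsto\sum h_1\otimes gh_2.$$

So the equivalence matches the structures with invertible associator with the $\times_R$-Hopf algebras, as observed in [10, §3].

**Ground rings.** Suppose $R$ is an algebra over a commutative ring $k$. The functor $*_H$ is $k$-linear in each variable exactly when $c\cdot h=\sigma_ch=h\cdot c$ for all $c\in k$ and $h\in H$. This says that $s(c)=t(c)$ and that this element is central in $H$. Hence the theorem restricts to an equivalence between $k$-linear bialgebroids and $k$-bilinear closed structures.
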